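\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\GG}{{\bf G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\DeclareMathOperator{\Sing}{Sing}

\title{On threefolds with several lines through a general point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Mezzetti and Portelli, of
the hypersurfaces of $\PP^4$ which have finitely many lines, and more than one,
through a general point. Apart from quadric bundles, they are projections of
threefolds of five types, of sectional genus one and degree at most $6$. The
proof rests on one elementary lemma, which bounds both the genus and the
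degree. The original assumption that the Fano scheme is generically reduced
turns out to be unnecessary.
\end{abstract}

\section*{Introduction}

A surface with two lines through its general point is a plane or a quadric. The
corresponding question for threefolds comes up, for example, in the study of
multisecant lines (\cite{M}), where one has no control on the singularities.

B.~Segre (\cite{S}) showed that a threefold covered by a family of lines of
dimension greater than two is $\PP^3$, a quadric, or a scroll in planes.
Families of dimension two were considered by Baldassarri (\cite{B}) and, under
restrictions on the singularities, by Lanteri and Palleschi (\cite{LP}).
Mezzetti and Portelli (\cite{MP}) obtained the classification for hypersurfaces
of $\PP^4$ with arbitrary singularities and generically reduced Fano scheme.
Later, the non-reduced components were studied in \cite{M} and \cite{MT}, and
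Landsberg (\cite{L}) extended to all dimensions the bound on the number of
lines through a general point. We know of no later proof of the classification
itself.

Let $X\subset\PP^4$ be an integral hypersurface, $\Sigma\subset\GG(1,4)$ its
Fano scheme of lines, and $\mu$ the number of lines of $X$ through a general
point. Let $\Sigma'$ be the union of the components of $\Sigma$ whose general
line is not contained in $\Sing X$. We call $X$ a {\it quadric bundle} if it is
birationally ruled by quadrics over a curve, that is, if it carries a family of
irreducible quadric surfaces with exactly one member through a general point.
We prove the following.

\begin{thm}\label{main}
Let $X\subset\PP^4$ be an integral hypersurface of degree $n$ over an
algebraically closed field of characteristic zero, with $2\le\mu<\infty$. If
$\mu=2$, assume that $X$ is not a quadric bundle. Then $X$ is of one of these
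types:
\begin{enumerate}
\item $n=3$ and $\dim\Sing X\le1$; if $X$ is smooth, $\Sigma$ is irreducible
and $\mu=6$;
\item $n=4$ and $X$ is a projection of a complete intersection of two quadrics
of $\PP^5$; if the latter is smooth, $\Sigma'$ is irreducible and $\mu=4$;
\item $n=5$ and $X$ is a projection of a linear section $\GG(1,4)\cap\PP^6$; if
$X$ is not a quadric bundle, $\Sigma'$ is irreducible and $\mu=3$;
\item $n=6$ and $X$ is a projection of a smooth hyperplane section of
$\PP^2\times\PP^2$; $\Sigma'$ has two components and $\mu=2$;
\item $n=6$ and $X$ is a projection of $\PP^1\times\PP^1\times\PP^1$; $\Sigma'$
has three components and $\mu=3$.
\end{enumerate}
\end{thm}

This contains Theorem 0.1 of \cite{MP}. Indeed, the standing assumption
$\dim\Sigma=2$ of that paper makes $\mu$ finite. At a line contained in
$\Sing X$, the tangent space to $\Sigma$ is that of the whole Grassmannian, so
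$\Sigma$ is singular there. Hence every generically reduced component of
$\Sigma$ belongs to $\Sigma'$, and $\Sigma'=\Sigma$ when $\Sigma$ is
generically reduced. We allow quadric bundles with $\mu\ge3$ so that the fifth
type really occurs.

The proof in \cite{MP} counts the singular points of $X$ on a general line,
computes intersection multiplicities on the Grassmannian, bounds $\mu$ by
degenerating configurations of lines, and then treats separately the
possibilities for $\mu$ and for the components of $\Sigma$. We replace these
steps by Lemma \ref{key}: on a resolution of $X$, {\it a divisor of
non-positive degree on two or more lines through a general point cannot move,
unless those lines lie on a quadric.} Let $H$ be the hyperplane class. For the
adjoint divisor $K+2H$, the lemma says that the sectional genus is at most one.
For $H$ minus two or three ruled surfaces, it gives $n\le6$, and in the case of
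equality it leads to the two Segre embeddings. We use neither the minimal model
program, on which adjunction theory for singular varieties is based
(\cite{A}), nor the classification of Fano or Del Pezzo threefolds (\cite{F},
\cite{KP}).

Several ingredients are borrowed. The use of $K+2H$ and the passage from a
curve section to the threefold are standard in adjunction theory (\cite{F};
compare \cite{LP}). Lemma \ref{key} is a simple form of a principle familiar
from quotients by rational curves (\cite{K}, Ch.~IV). The ruled surfaces of
\S\,\ref{high} are components of the surfaces $\sigma(r)$ of \cite{MP}. In
degree five, the use of Pfaffians is well known, and the description of the
lines goes back to Castelnuovo (see also \cite{FN}).

In \S\,\ref{prel} we prove the lemma, and in \S\,\ref{genus} we compute the
sectional genus. The threefolds of degree $n\le5$ are identified in
\S\,\ref{low}, and those of degree $n\ge6$ in \S\,\ref{high}.

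\bigskip
\noindent{\bf Notation, conventions and quoted results}

\medskip
\noindent Throughout, $X$ is as in Theorem \ref{main}. We fix a projective
resolution $\pi\colon V\to X$ which is an isomorphism over the smooth locus,
and put $H=\pi^*\OO_X(1)$. Curves and surfaces not contained in $\Sing X$ are
identified with their strict transforms. A {\it projection} is a birational
linear projection whose centre does not meet the variety. Besides the general
theory, we use the following classical facts.

\begin{enumerate}
\item[(F1)] An irreducible projective surface with two lines through its
general point is a plane or a smooth quadric.

\item[(F2)] (Kawamata--Viehweg; \cite{La}, 4.3.1) Since $H$ is nef and big,
$H^1(V,K_V+H)=0$. Dually, $H^2(V,-H)=0$.

\item[(F3)] (\cite{EH}) An irreducible non-degenerate variety has degree at
least its codimension plus one. A curve attaining this bound is a rational
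normal curve. A threefold attaining it is $\PP^3$, a quadric, a scroll in
planes, or a cone over the Veronese surface.

\item[(F4)] (\cite{E}, Ch.~6) An elliptic normal curve of degree $n$ in
$\PP^{n-1}$ is projectively normal, and any $n-1$ of its points are linearly
independent. For $n=4$ its ideal is generated by two quadrics. For $n=5$ its
coordinate ring has, over the polynomial ring $R$, the minimal resolution
$0\to R(-5)\to R(-3)^5\to R(-2)^5\to R$.

\item[(F5)] (\cite{BE}) A homogeneous ideal of codimension three whose quotient
ring has a resolution of this shape is generated by the $4\times4$ Pfaffians of
a skew $5\times5$ matrix of linear forms.

\item[(F6)] On a smooth cubic threefold (\cite{CG}, \cite{AK}) and on a smooth
complete intersection of two quadrics of $\PP^5$ (\cite{GH}, Ch.~6), the lines
form an irreducible surface. Six of them, respectively four, pass through a
general point. This serves only for the last clauses of cases 1 and 2.
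\end{enumerate}

\section{Preliminary results}\label{prel}

Since $\mu$ is finite, $n\ge3$ and $X$ is not covered by planes. Moreover $X$
{\it is not a cone}: otherwise one of the $\mu\ge2$ lines through a general
point would miss the vertex, and would span with it a plane contained in $X$.

Let $\Sigma_1,\dots,\Sigma_s$ be the components of $\Sigma$ whose lines cover
$X$, with the reduced structure. They are surfaces, because $\mu$ is finite.
Choose pairwise disjoint, smooth, dense open subsets $T_i\subset\Sigma_i$, and
let $I_i\to T_i$ be the universal line. The rational map
$I_i\dashrightarrow V$ is regular outside a set of dimension at most one. So,
after shrinking $T_i$, it is a dominant and generically finite morphism
$$e_i\colon I_i\to V.$$
Through $e_i$ we regard the lines $r\in T_i$ as curves on $V$, with
$H\cdot r=1$. For a divisor $D$ on $V$, the number $D\cdot r$ depends only on
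the family $T_i$.

The lines outside $\bigcup T_i$ do not cover $X$. Hence there is a dense open
subset $U$ of the smooth locus of $X$ which meets none of them, and over which
every $e_i$ is finite and \'etale. Through {\it each} point of $U$ there are
exactly $\mu$ lines, and the number of those belonging to $T_i$ does not depend
on the point. In particular no plane of $X$ meets $U$.

\begin{lemma}\label{degree}
Let $r\in T_i$ and let $D$ be an effective divisor on $V$. Then:

(i) $D\cdot r\ge0$, and if $D\cdot r=0$, each component of $D$ contains all the
lines of $T_i$ that it meets;

(ii) $(K_V+2H)\cdot r\le0$.
\end{lemma}

\begin{proof}
A prime divisor $F$ does not contain the general line of $T_i$, so
$F\cdot r\ge0$. If $F$ meets some line of $T_i$ without containing it, then
$F\cdot r>0$. This gives (i). The ramification divisor $K_{I_i}-e_i^*K_V$ is
effective, and $K_{I_i}$ has degree $-2$ on the fibres of $I_i\to T_i$.
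Intersecting with a general fibre we get $K_V\cdot r\le-2$, which is (ii).
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{key}
Let $r_1,\dots,r_k$, with $k\ge2$, be distinct lines through a point $p\in U$,
and assume that no smooth quadric surface of $X$ contains all of them. If $D$
is a divisor on $V$ with $D\cdot r_l\le0$ for every $l$, then $h^0(V,D)\le1$.
\end{lemma}

\begin{proof}
Otherwise some member of $|D|$ passes through $p$. Let $F$ be a component of it
through $p$. By Lemma \ref{degree}, $F$ contains every line that meets it and
belongs to the family of some $r_l$. There are at least $k$ such lines through
each point of $F\cap U$. As $F$ is not a plane, it is a smooth quadric by (F1).
It contains $r_1,\dots,r_k$, against the assumption.
\end{proof}

For $k\ge3$ the assumption on quadrics is automatic, since a smooth quadric has
only two lines through a point.

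\begin{lemma}\label{point}
There is a point $p\in U$ such that no smooth quadric surface of $X$ contains
all the lines through $p$.
\end{lemma}

\begin{proof}
If not, $\mu=2$ and every $p\in U$ lies on a smooth quadric $Q\subset X$. This
quadric contains both lines through each point of $Q\cap U$. So, if $r$ is a
line through $p$, then $Q$ is the closure of the union of the lines meeting
$r\cap U$. Thus exactly one smooth quadric passes through each point of $U$,
and $X$ is a quadric bundle, which is excluded for $\mu=2$.
\end{proof}

We fix such a point $p$ for the rest of the paper.

\section{The sectional genus is one}\label{genus}

Let $Y$ be the image of $V$ under the complete linear system $|H|$. The
birational morphism $\pi$ is defined by a subsystem without base points.
Therefore $X$ is a projection of $Y$, the degree of $Y$ is $n$, and $Y\to X$ is
an isomorphism over the smooth locus of $X$. We regard $U$ also as a subset of
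$Y$.

Lines of $Y$ project to lines of $X$, and each line of $X$ not contained in
$\Sing X$ comes from exactly one line of $Y$. So $\mu$ can be computed on $Y$.
If every component of the variety of lines of $Y$ covers $Y$, these components
correspond bijectively to those of $\Sigma'$. Finally, if $Y$ is a cone or a
quadric bundle, then so is $X$.

\begin{prop}\label{one}
The threefold $Y$ spans a $\PP^{n+1}$, and its general curve section $C$ is an
elliptic normal curve. Moreover $Y$ is normal, and the coordinate rings of $Y$
and $C$ have the same graded Betti numbers.
\end{prop}

\begin{proof}
By Lemmas \ref{key} and \ref{point}, a divisor of non-positive degree on all
the families $T_i$ has $h^0\le1$. We apply this twice. First, by Lemma
\ref{degree},
$$h^0(V,K_V+2H)\le1.$$
Secondly, $H^1(\OO_V)=0$. For otherwise the Albanese map of $V$ would be
non-constant. It contracts all rational curves, so the pull-back of a very
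ample divisor would have degree zero on the lines and $h^0\ge2$.

Let $S\in|H|$ be general, and let $C$ be its intersection with another general
member of $|H|$. Both are smooth and irreducible. From $H^1(\OO_V)=0$ and
$H^2(V,-H)=0$ we get $H^1(\OO_S)=0$, and by duality $H^1(S,K_S)=0$. Together
with $H^1(V,K_V+H)=0$, this shows that the adjunction maps
$$H^0(V,K_V+2H)\longrightarrow H^0(S,K_S+H)\longrightarrow H^0(C,K_C)$$
are surjective. Hence $C$ has genus $g\le1$.

Since $H^1(\OO_V)=H^1(\OO_S)=0$, the system $|H|$ cuts a complete series on
$C$, and
$$h^0(V,H)=2+h^0(C,H)=n+3-g.$$
If $g=0$, then $Y$ has minimal degree. By (F3) it is a cone or has infinitely
many lines through a general point, which is impossible. So $g=1$,
$Y\subset\PP^{n+1}$, and $C$ is embedded as an elliptic normal curve.

Let $Y\supset Y_1\supset C$ be the general linear sections, which are integral
by Bertini's theorem. For two consecutive terms $Z\supset Z'$, each taken in
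its own span, we have the exact sequences
$$0\to\II_Z(m-1)\to\II_Z(m)\to\II_{Z'}(m)\to0.$$
Now $H^1(\II_Z(m))=0$ for $m\le0$, and $H^1(\II_C(m))=0$ for all $m$ by (F4).
Induction on $m$ gives $H^1(\II_Z(m))=0$ for all $m$, first for $Z=Y_1$ and
then for $Z=Y$. So every equation of $Z'$ lifts to $Z$. In other words, the
coordinate ring of $C$ is the quotient of that of $Y$ by a regular sequence of
two linear forms. Therefore the Betti numbers agree and $Y$ is Cohen--Macaulay.
As $C$ is smooth, $\dim\Sing Y\le1$, and $Y$ is normal by Serre's criterion.
\end{proof}

\section{The degree of $X$ is at most five}\label{low}

\noindent{\bf The cases $n=3$ and $n=4$.}

\medskip
If $n=3$, then $X=Y$, so $\dim\Sing X\le1$. If $n=4$, the ideal of
$Y\subset\PP^5$ is generated by two quadrics, by Proposition \ref{one} and
(F4). With (F6), we obtain cases 1 and 2 of Theorem \ref{main}.

\bigskip
\noindent{\bf The case $n=5$.}

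\begin{prop}\label{five}
If $n=5$, then $Y=\GG(1,4)\cap\PP^6$. If moreover $X$ is not a quadric bundle,
the lines of $Y$ are parametrized by $\PP^2$ and $\mu=3$.
\end{prop}

\begin{proof}
By Proposition \ref{one}, (F4) and (F5), $Y$ is the locus in $\PP^6$ where a
skew $5\times5$ matrix of linear forms has rank at most $2$. The matrix
vanishes at no point, because $Y$ is not a cone. So it embeds $\PP^6$ linearly
in $\PP^9$, and $Y=\GG(1,4)\cap\PP^6$. Thus there are a vector space $E$ of
dimension $5$ and a space $N\subset\bigwedge^2E^*$ of dimension $3$ such that
$$Y=\{L\subset E\ :\ \dim L=2,\ \ \omega|_L=0\hbox{ for all }\omega\in N\}.$$

Suppose that $N$ contains a form $\lambda_0\wedge\lambda_1$ of rank $2$. Then
each $L\in Y$ lies in a hyperplane $E_t=\ker(t_0\lambda_0+t_1\lambda_1)$, with
$t\in\PP^1$. For general $L$ this $t$ is unique, since the subspaces
$L\subset\ker\lambda_0\cap\ker\lambda_1$ form only a plane. The set
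$\{L\in Y: L\subset E_t\}$ is cut by two linear equations on a quadric
$\GG(1,3)\subset\PP^5$, and it is not the whole of $Y$. So it is a surface of
degree at most two. As $Y$ is not covered by planes, it is a quadric bundle.

We may therefore assume that each non-zero $\omega\in N$ has rank $4$. Let
$v_\omega$ span its kernel. Two independent forms of $N$ cannot have the same
kernel, since a pencil of skew forms on a space of dimension $4$ has a member
of rank at most $2$. Hence
$$E_\omega=\{w\in E\ :\ \eta(v_\omega,w)=0\hbox{ for all }\eta\in N\}$$
has dimension $3$. A line of $\GG(1,4)$ is a pencil $\{L: v\in L\subset E'\}$
with $\dim E'=3$, and it lies on $Y$ exactly when $\eta(v,E')=0$ for all
$\eta\in N$. In that case the map $N\to(E/E')^*$, $\eta\mapsto\eta(v,\cdot)$,
kills some $\omega\ne0$, so that $v$ is proportional to $v_\omega$ and
$E'=E_\omega$. Thus the lines of $Y$ are parametrized bijectively by $\PP(N)$.

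The universal line over $\PP(N)$ is smooth, so its fibre over a general
$L\in Y$ consists of $\mu$ reduced points. This fibre is defined by the
condition $v_\omega\in L$. As the rank of $\omega$ is constant, it is
isomorphic to the subscheme of $\PP(N)\times\PP(L)$ where
$\omega(v,\cdot)\in(E/L)^*$ vanishes. These are three equations of bidegree
$(1,1)$ on $\PP^2\times\PP^1$, whence $\mu=3$.
\end{proof}

This gives case 3 of Theorem \ref{main}.

\section{The degree of $X$ is at least six}\label{high}

Now let $n\ge6$. Degrees, spans and tangent spaces are taken in $\PP^{n+1}$,
while intersection numbers and linear systems are taken on $V$. Since $Y$ is
normal and linearly normal, a rational section of $\OO_Y(1)$ with no polar
divisor on $Y$ is a linear form. We distinguish two cases, according to the
behaviour of the lines through the point $p$ of Lemma \ref{point}.

\bigskip
\noindent{\bf The case of two lines not lying on a quadric.}

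\begin{prop}\label{flag}
Assume that two distinct lines $r,r'$ through $p$ lie on no common smooth
quadric of $X$. Then $n=6$ and $Y$ is a smooth hyperplane section of
$\PP^2\times\PP^2$. Its lines form two irreducible families, and $\mu=2$.
\end{prop}

Let $r\in T_i$ and $r'\in T_j$, where possibly $i=j$. We let $r'$ slide along
$r$. Precisely, we take the component through $(p,r')$ of the smooth curve
$e_j^{-1}(r\cap U)$, and call $A$ the closure of the union of the corresponding
lines. It is an irreducible surface containing $r\cup r'$, swept out by lines
of $T_j$ which meet $r\cap U$. Exchanging $r$ and $r'$, we get a surface
$B\supset r\cup r'$, swept out by lines of $T_i$ which meet $r'\cap U$. We
first deduce the proposition from the following lemma, which applies
symmetrically to $B$ and $r'$.

\begin{lemma}\label{ruled}
(i) The tangent spaces to $Y$ at the points of $r\cap U$ span a linear space
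$\Lambda$ of dimension at most $5$, and $A\subset\Lambda$.

(ii) The surface $A$ is smooth at a general point of $r$.

(iii) $\deg A\ge3$ and $A\cdot r\ge1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{flag}]
By (iii), $H-A-B$ has non-positive degree on $r$ and on $r'$. So
$h^0(H-A-B)\le1$ by Lemma \ref{key}. Also $(H-A)\cdot r\le0$. Hence, by Lemma
\ref{degree}, a member of $|H-A|$ which contains $r'$ contains $B$. We obtain
an exact sequence
\begin{equation}\label{seq}
0\to H^0(V,H-A-B)\to H^0(V,H-A)\stackrel{\rho}{\longrightarrow}
H^0(r',\OO_{r'}(d)),
\end{equation}
where $d=(H-A)\cdot r'\le1$.

By (i), the linear forms vanishing on $\Lambda$ give a subspace
$W\subset H^0(H-A)$ of dimension at least $n-4$. The corresponding hyperplane
sections are singular along $r$, whereas $A$ is not, by (ii). So the residual
divisors contain $r$, and in particular $p$. It follows that $\dim\rho(W)\le1$,
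and
$$n-5\le h^0(H-A-B)\le1.$$
Therefore $n=6$, and the divisor of some linear form $h$ contains $A+B$. By
(iii), $A$ and $B$ are cubics, and the divisor of $h$ on $Y$ is exactly $A+B$.

A cubic surface spans at most a $\PP^4$, so $h^0(H-A)\ge3$. By (\ref{seq})
equality holds, $d=1$, and $\rho$ is surjective. Thus $|H-A|$ defines a map
$\alpha\colon V\dashrightarrow\PP^2$ which is regular along $r'$ and sends $r'$
onto a line. The closure of the image of $\alpha$ is irreducible and
non-degenerate and contains a line, so $\alpha$ is dominant. In the same way
$|H-B|$ defines a dominant map $\beta\colon V\dashrightarrow\PP^2$, which is
regular and non-constant on $r$, hence on the general line of $T_i$. On the
other hand $\alpha$ contracts this general line, because $(H-A)\cdot r\le0$. So
the closure $Z$ of the image of $(\alpha,\beta)$ is a threefold in
$\PP^2\times\PP^2$ which dominates both factors.

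Let $a_0,a_1,a_2$ and $b_0,b_1,b_2$ be bases of the linear forms vanishing on
$A$ and on $B$. The quotients
$$z_{kl}=a_kb_l/h$$
have no poles on $Y$, so they are linear forms. They define the composition of
$(\alpha,\beta)$ with the Segre embedding. Nine linear forms on $\PP^7$ are
dependent, so $Z$ lies in a divisor of bidegree $(1,1)$. Since $Z$ dominates
both factors, it is the whole divisor. Hence the $z_{kl}$ satisfy only one
linear relation and span all the linear forms on $\PP^7$. So $Y$ is
projectively equivalent to $Z$.

The lines of $Z$ lie in the fibres of the two projections, and the general
fibres are lines. So $\mu=2$, and by hypothesis $X$ is not a quadric bundle. In
suitable coordinates $Z$ has equation $x_0y_0+x_1y_1+\varepsilon x_2y_2=0$. If
$\varepsilon=0$, the map $(x_0:x_1)$ makes $Z$ a quadric bundle. Thus
$\varepsilon\ne0$, $Z$ is smooth, and both projections are $\PP^1$-bundles,
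whose fibres form the two families of lines.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ruled}]
(i) Let $t_1,t_2$ be local parameters on $T_i$ at $r$, and let the vectors
$u(t),v(t)$ span the moving line of $Y$. Since $e_i$ is \'etale over $U$, the
tangent space to $Y$ at any point of $r\cap U$ lies in the span of the six
vectors $u,v,\partial_1u,\partial_2u,\partial_1v,\partial_2v$, evaluated at
$r$. A line of $Y$ through such a point lies in the tangent space there, so
$A\subset\Lambda$.

(ii) Let $A$ span a $\PP^k$; then $k\le5\le n-1$. A general $\PP^{n-1}$ cuts
$A$ in $\deg A$ distinct points, which lie on an elliptic normal curve of
degree $n$ and in a $\PP^{k-2}$. Any $k$ points of that curve are independent,
so $\deg A\le k-1$. By (F3) a general hyperplane section of $A$ is a rational
normal curve. Hence $A\subset Y$ has only isolated singularities.

(iii) A plane or a quadric cone containing $r\cup r'$ would have infinitely
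many lines through $p$, and $A$ is not a smooth quadric by assumption. So
$\deg A\ge3$. Through a general point of $A$ there is a line of $T_j$ contained
in $A$. If $A\cdot r=0$, then $A$ also contains all the lines of $T_i$ through
that point, by Lemma \ref{degree}. This makes at least two lines, also when
$i=j$, since in that case $T_i$ has at least two lines through every point of
$U$. This contradicts (F1).
\end{proof}

\bigskip
\noindent{\bf The case in which any two lines lie on a quadric.}

\begin{prop}\label{segre}
Assume that any two lines through $p$ lie on a smooth quadric of $X$. Then
$n=6$ and $Y=\PP^1\times\PP^1\times\PP^1$. Its lines form three irreducible
families, and $\mu=3$.
\end{prop}

\begin{proof}
By the choice of $p$, there are three distinct lines $r_1,r_2,r_3$ through it.
For $\{k,l,m\}=\{1,2,3\}$, let $Q_k$ be a smooth quadric containing
$r_l\cup r_m$. It meets $r_k$ and does not contain it. So the three quadrics
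are distinct, and $Q_k\cdot r_k\ge1$.

Each $Q_k$ spans a $\PP^3$ which shares the plane $\langle r_l,r_m\rangle$ with
the tangent space to $Y$ at $p$. Hence two of the quadrics span at most a
$\PP^5$, and all three at most a $\PP^6$. With Lemma \ref{key} this gives
$$n-5\le h^0(H-Q_1-Q_2-Q_3)\le1.$$
So $n=6$, and some linear form $h$ has divisor $Q_1+Q_2+Q_3$ on $Y$.

Choose a linear form $a_k$ which vanishes on $Q_l\cup Q_m$ and is not
proportional to $h$. The function $x_k=a_k/h$ is non-constant, with polar
divisor $Q_k$ on $Y$. It is the ratio of two sections of $H-Q_l-Q_m$, which has
non-positive degree on $r_l$ and $r_m$. So $x_k$ is constant on the general
lines of the families of $r_l$ and $r_m$. It is not constant on the general
line of the family of $r_k$. Otherwise its level surface through a general
point would have three lines through its own general point, and would be a
plane by (F1).

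At a general point of $Y$, take a line from the family of each $r_k$. The
values of $dx_1,dx_2,dx_3$ on these three lines form a non-singular diagonal
matrix. Hence $x_1,x_2,x_3$ are algebraically independent. The eight sections
$$h\,x_1^{c_1}x_2^{c_2}x_3^{c_3},\qquad c_1,c_2,c_3\in\{0,1\},$$
have no poles on $Y$ and are linearly independent. So they are a system of
coordinates on $\PP^7$, in which $Y$ is the Segre variety
$\PP^1\times\PP^1\times\PP^1$. Its lines are the fibres of the three
projections onto $\PP^1\times\PP^1$.
\end{proof}

Propositions \ref{flag} and \ref{segre} give cases 4 and 5, and Theorem
\ref{main} is proved.

\begin{rmk}
The bounds for $\mu$, which in \cite{MP} precede the classification, now follow
from it. In the plane of tangent directions at a general point, the lines form
a finite set. For $n=3$ it is cut out by a conic and a cubic, so $\mu\le6$. For
$n\ge4$ it is cut out by conics, because $Y$ is an intersection of quadrics, so
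$\mu\le4$.
\end{rmk}

\begin{rmk}
Under the hypotheses of \cite{MP} it makes no difference whether the general
quadric of a quadric bundle is required to be smooth. If $\Sigma$ is
generically reduced along $\Sigma_1,\dots,\Sigma_s$, the scheme of lines
through a general point of $X$ is finite and reduced, by generic smoothness. A
quadric cone through that point would give it a non-reduced subscheme.
\end{rmk}

\end{document}
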